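\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\title[A short proof of the higher order Keller-Osserman theorem]{A short proof of the Keller-Osserman theorem for higher order differential inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kon'kov and Shishkov found conditions of Keller-Osserman type under which the inequality
$$
	\sum_{|\alpha| = m} \partial^\alpha a_\alpha (x, u) \ge g (|u|)
	\quad \mbox{in } {\mathbb R}^n
$$
has no non-trivial global weak solutions. We derive their theorem, in full generality, from a single estimate. This estimate is proved without iteration, by computing one double integral in two ways.
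\end{abstract}

\maketitle

\section{Introduction}

This note concerns the inequality
\begin{equation}
	\sum_{|\alpha| = m} \partial^\alpha a_\alpha (x, u) \ge g (|u|)
	\quad \mbox{in } {\mathbb R}^n
	\label{1.1}
\end{equation}
of arbitrary order $m \ge 1$ in arbitrary dimension $n \ge 1$. The standing assumptions are those of~\cite{KS}. The $a_\alpha$ are Carath\'eodory functions, and there is a constant $A > 0$ for which
$$
	|a_\alpha (x, \zeta)| \le A |\zeta|,
	\quad |\alpha| = m,
$$
for almost every $x \in {\mathbb R}^n$ and every $\zeta \in {\mathbb R}$. The function $g : [0, \infty) \to [0, \infty)$ is convex, non-decreasing, and positive on $(0, \infty)$.

We write $B_r = \{ x \in {\mathbb R}^n : |x| < r \}$ and use $|D|$ for the Lebesgue measure of a set $D$. By a global weak solution of~\eqref{1.1} we mean a function $u$ such that $u$ and $g (|u|)$ are locally integrable in ${\mathbb R}^n$ and
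\begin{equation}
	\int_{{\mathbb R}^n} g (|u|) \varphi \, dx
	\le
	(-1)^m \sum_{|\alpha| = m} \int_{{\mathbb R}^n} a_\alpha (x, u) \partial^\alpha \varphi \, dx
	\label{1.2}
\end{equation}
whenever $0 \le \varphi \in C_0^\infty ({\mathbb R}^n)$. A solution is trivial if it vanishes almost everywhere.

The classical non-existence theorem for $\Delta u \ge g (u)$ is due to Keller~\cite{Keller} and Osserman~\cite{Osserman}. For higher order inequalities with power nonlinearities, we refer to Mitidieri and Pohozaev~\cite{MP}. General $m$ and $g$ were treated by Kon'kov and Shishkov~\cite{KS}, whose proof has two stages. First, the mean values of $|u|$ are estimated by means of a sequence of radii along which the integral of $|u|$ doubles. This leads to one of two integral inequalities, and a lemma from~\cite{K} is needed to pass from one to the other. Then a second argument, which involves the inverse of $g$ and a comparison of $g$ with the Keller-Osserman integral, settles the case $n > m$. A shorter form of the doubling construction appears in their work on evolution inequalities~\cite{KSevol}. In~\cite{KSDini}, they weakened the hypothesis on $g$ near zero to a Dini type condition. That proof quotes the outcome of the first stage from~\cite{KS} and adds a summation over dyadic radii.

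We replace both stages by one estimate, Lemma~\ref{L3.2}. Its proof uses two devices. Instead of constructing a sequence of radii, we consider all intervals on which the integral of $|u|$ at most doubles and integrate their lengths. By Fubini's theorem, this gives exactly the Keller-Osserman integral. Also, we integrate $|u|$ over annuli rather than balls. This puts into the estimate an additional factor which tends to zero if $g (|u|)$ is integrable, and so no second stage is needed.

The remaining ingredients are known. Lemma~\ref{L3.1} is the standard test function estimate, see~\cite{MP} and~\cite[Lemma~3.1]{KS}. The idea of combining it with Jensen's inequality to bound the length of a doubling interval comes from~\cite{KS}, and summing such lengths is the principle of Borel's growth lemma~\cite{Borel}. The vanishing at infinity of the integrals of $g (|u|)$ over annuli is the usual tool in critical cases~\cite{KS, MP}. No result of these papers is assumed below.

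\section{Main results}

Put
$$
	G (t)
	=
	\int_t^\infty g^{- 1 / m} (\zeta) \zeta^{1 / m - 1} \, d\zeta
	=
	\int_t^\infty \left( \frac{\zeta}{g (\zeta)} \right)^{1 / m} \frac{d\zeta}{\zeta},
	\quad t > 0.
$$
The Keller-Osserman condition of order $m$ reads
\begin{equation}
	G (1) < \infty.
	\label{2.1}
\end{equation}
When it holds, $G$ is a finite, positive, continuous, strictly decreasing function on $(0, \infty)$ which tends to zero at infinity.

The following three statements are Theorems~2.1--2.3 of~\cite{KS}. The first is the main one; the other two come out of the same estimate.

\begin{Theorem}\label{T2.1}
If~\eqref{2.1} holds and
\begin{equation}
	\liminf_{t \to +0} \, t \, G^{n - m} (t) < \infty,
	\label{2.2}
\end{equation}
then~\eqref{1.1} admits no non-trivial global weak solution.
\end{Theorem}

\begin{Theorem}\label{T2.2}
If $G (+0) < \infty$, then~\eqref{1.1} admits no global weak solution at all.
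\end{Theorem}

\begin{Theorem}\label{T2.3}
There are positive constants $C$ and $k$, determined by $A$, $m$, and $n$, with the following property. If~\eqref{2.1} holds and $u$ is a global weak solution of~\eqref{1.1}, then
$$
	\frac{1}{r^n} \int_{B_r} |u| \, dx \le C G^{-1} (k r),
	\quad r > 0,
$$
where $G^{-1}$ denotes the inverse of $G$.
\end{Theorem}

These theorems are proved in Section~\ref{proof}.

\begin{Remark}
Condition~\eqref{2.2} is automatic for $n \le m$, and $G^{-1} (k r) \to 0$ as $r \to \infty$. Hence the other two theorems of~\cite{KS}, on triviality for $n \le m$ and on the decay of the mean values of $|u|$, follow as well.
\end{Remark}

\begin{Example}
For $g (\zeta) = \zeta^\lambda$ with $\lambda > 1$, the function $G (t)$ is a multiple of $t^{(1 - \lambda) / m}$, so that~\eqref{2.2} means $\lambda (n - m) \le n$. For $g (\zeta) = \zeta \ln^\nu (2 + \zeta)$ with $\nu > m$, condition~\eqref{2.1} holds and $G (t) = O (\ln (1 / t))$ as $t \to +0$, so that~\eqref{2.2} holds in every dimension. Both examples, and their sharpness, are discussed in~\cite{KS}.
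\end{Example}

\section{Proof of Theorems~\ref{T2.1}--\ref{T2.3}}\label{proof}

Throughout this section, \eqref{2.1} holds, $u$ is a global weak solution of~\eqref{1.1}, and
$$
	E (r) = \int_{B_r} g (|u|) \, dx.
$$
The function $E$ is continuous and non-decreasing. The positive constants $C$, $C_0$, and $\sigma$ depend on nothing but $A$, $m$, and $n$; the value of $C$ may change from line to line.

\begin{Lemma}\label{L3.1}
If $0 < a \le b$, then
$$
	(b - a)^m E (a) \le C_0 \int_{B_b \setminus B_a} |u| \, dx.
$$
\end{Lemma}

\begin{proof}
We may assume that $h = (b - a) / 2 > 0$. Let $\varphi$ be the standard mollification, with radius $h$, of the indicator function of $B_{a + h}$. Then $\varphi \ge 0$, $\varphi = 1$ in $B_a$, $\varphi = 0$ outside $B_b$, and $|\partial^\alpha \varphi| \le C h^{-m}$ for $|\alpha| = m$. Insert $\varphi$ into~\eqref{1.2}.
\end{proof}

For $r$ such that $E (r) > 0$, we set
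$$
	\tau (r) = \sigma r^{m - n} E (r)
	\quad \mbox{and} \quad
	\delta (r) = \min \left\{ 1, \frac{E (3 r) - E (r)}{E (r)} \right\},
$$
where $\sigma = (2 C_0 |B_3|)^{-1}$.

\begin{Lemma}\label{L3.2}
If $E (r) > 0$, then
\begin{equation}
	r \le C \delta^{1 / m} (r) \, G (\tau (r)).
	\label{3.1}
\end{equation}
\end{Lemma}

\begin{proof}
The function
$$
	J (\rho) = \frac{1}{|B_{3 r}|} \int_{B_\rho \setminus B_r} |u| \, dx,
	\quad 2 r \le \rho \le 3 r,
$$
is continuous and non-decreasing, and $J \ge 2 \tau (r)$ by Lemma~\ref{L3.1} with $a = r$ and $b = 2 r$. For $s > 0$, let
$$
	I_s = \{ \rho \in [2 r, 3 r] : s \le J (\rho) \le 2 s \}.
$$

If $I_s$ is not empty, it is a closed interval $[a, b]$. Each of the sets $B_a$ and $B_{3 r} \setminus B_r$ contains $B_a \setminus B_r$ and has measure between $|B_r|$ and $|B_{3 r}|$. In particular, the mean value of $|u|$ over each of them is at least $J (a) \ge s$. Jensen's inequality on these two sets, together with $E (r) \le E (a)$, gives
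$$
	|B_r| \, g (s)
	\le
	\min \{ E (a), \, E (3 r) - E (r) \}
	\le
	\delta (r) E (a).
$$
On the other hand, by Lemma~\ref{L3.1},
$$
	(b - a)^m E (a) \le C_0 |B_{3 r}| (J (b) - J (a)) \le C_0 |B_{3 r}| \, s.
$$
Therefore the length of $I_s$ satisfies $|I_s|^m \le 3^n C_0 \, \delta (r) s / g (s)$ for every $s > 0$.

A point $\rho \in [2 r, 3 r]$ lies in $I_s$ exactly when $J (\rho) / 2 \le s \le J (\rho)$, and $J (\rho) / 2 \ge \tau (r)$. Thus, by Fubini's theorem,
$$
	r \ln 2
	=
	\int_{2 r}^{3 r} \int_{J (\rho) / 2}^{J (\rho)} \frac{ds}{s} \, d\rho
	=
	\int_{\tau (r)}^\infty |I_s| \, \frac{ds}{s}
	\le
	C \delta^{1 / m} (r) \, G (\tau (r)).
	\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2.1}$]
Suppose that $u$ is non-trivial, so that $E (r_0) > 0$ for some $r_0$. Since $\delta \le 1$, estimate~\eqref{3.1} forces $\tau (r) \to 0$ as $r \to \infty$. For $n \le m$, this is impossible, because $\tau$ is then positive and non-decreasing on $[r_0, \infty)$.

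Let $n > m$. Raising~\eqref{3.1} to the power $n - m$ and multiplying by $\tau (r)$, we get
\begin{equation}
	E (r) \le C \delta^{(n - m) / m} (r) \, \tau (r) \, G^{n - m} (\tau (r)),
	\quad r \ge r_0.
	\label{3.2}
\end{equation}
The function $\tau$ is positive and continuous on $[r_0, \infty)$ and tends to zero. Hence it takes every sufficiently small positive value, and the points where it does so go to infinity as the value goes to zero. By~\eqref{2.2} and~\eqref{3.2}, there are therefore radii $r_i \to \infty$ and a number $M$ such that
$$
	E (r_i) \le M \delta^{(n - m) / m} (r_i),
	\quad i = 1, 2, \ldots.
$$
As $\delta \le 1$, the non-decreasing function $E$ has a finite positive limit at infinity. But then $\delta (r_i) \to 0$, and the same inequality yields $E (r_i) \to 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2.2}$]
If $g (0) = 0$, convexity gives $g (\zeta) \le g (1) \zeta$ on $[0, 1]$, whence $G (+0) = \infty$. So $g (0) > 0$, and any solution has $E (r) > 0$ for all $r > 0$. Now~\eqref{3.1} gives $r \le C G (+0)$ for all $r > 0$, which is absurd.
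\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2.3}$]
Since a solution exists, $G (+0) = \infty$ by Theorem~\ref{T2.2}, and $G^{-1}$ is defined on $(0, \infty)$. Let $\mu$ be the mean value of $|u|$ over $B_r$; we may assume that $\mu > 0$. If $\tau (r) \ge \mu$, then $r \le C G (\mu)$ by~\eqref{3.1}. Otherwise, Jensen's inequality gives $\sigma |B_1| r^m g (\mu) \le \tau (r) < \mu$, and so
$$
	r
	\le
	C \left( \frac{\mu}{g (\mu)} \right)^{1 / m}
	\le
	2 C \int_{\mu / 2}^\mu g^{- 1 / m} (\zeta) \zeta^{1 / m - 1} \, d\zeta.
$$
In both cases $r \le C G (\mu / 2)$, that is, $\mu \le 2 G^{-1} (r / C)$.
\end{proof}

\end{document}
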